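\documentclass[12pt,reqno]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Non-harmonic sine series]{A SHORT PROOF OF THE UNIFORM CONVERGENCE CRITERION FOR NON-HARMONIC SINE SERIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Oganesyan's theorem on the uniform convergence of the series $\sum c_k\sin k^{\alpha}x$ and $\sum c_k\sin f(k)x$, where $f$ is an odd polynomial with rational coefficients. The main point is that the sines can have mean of size $1/R$ or more on only $O(\log R)$ dyadic blocks. For polynomial and fractional frequencies alike, this follows from one elementary lemma on Weyl sums. The proof covers all noninteger $\alpha>0$ and all general monotone coefficients.
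\end{abstract}

{\bf Key words.} Sine series, uniform convergence, general monotone sequences, Weyl sums.

\section{Introduction}

The subject of this note is the uniform convergence of the series
\begin{equation}\label{series}
\sum_{k=1}^{\infty}c_k\sin k^{\alpha}x,\qquad c_k\geq 0,\quad \alpha>0,
\end{equation}
and of the series
\begin{equation}\label{series2}
\sum_{k=1}^{\infty}c_k\sin f(k)x,\qquad c_k\geq 0,
\end{equation}
in which $f$ is an odd polynomial of degree $\alpha$ with rational coefficients. The model result concerns $\alpha=1$.

\begin{oldtheorem}[Chaundy, Jolliffe, 1916, \cite{CJ}]\label{A}
For nonincreasing $c_k\geq0$, uniform convergence of $\sum c_k\sin kx$ on $\mathbb{R}$ is equivalent to $kc_k\to0$.
\end{oldtheorem}

Leindler \cite{L} extended Theorem \ref{A} to the class RBVS, in which $\sum_{k\geq l}|c_k-c_{k+1}|\leq Ac_l$ for all $l$. Tikhonov \cite{T} extended it to the class GM of nonnegative sequences such that, for some constant $A$,
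\begin{equation}\label{gm}
\sum_{k=l}^{2l-1}|c_k-c_{k+1}|\leq Ac_l,\qquad l\in\mathbb{N}.
\end{equation}
This class contains RBVS and all nonnegative nonincreasing sequences. Note that \eqref{gm} implies
\begin{equation}\label{gm2}
c_k\leq(1+A)c_l,\qquad l\leq k\leq 2l.
\end{equation}

The powers $\alpha=\frac12$ and $\alpha=2$ were treated by K\k{e}ska \cite{K}. Oganesyan \cite{O} settled all natural $\alpha$ and all $\alpha\in(0,2)$, and Gabdullin \cite{G} then settled all noninteger $\alpha>0$. We give a new proof of their results in the following form.

\begin{theorem}\label{thm}
Let $\{c_k\}\in GM$; for example, let $\{c_k\}$ be nonnegative and nonincreasing.

(a) Let $\alpha$ be even. If \eqref{series} converges at $\frac{\pi}{2}$ or at $\frac{2\pi}{3}$, then $\sum c_k<\infty$.

(b) Let $\alpha$ be odd. If $kc_k\to0$, then \eqref{series2} converges uniformly on $\mathbb{R}$.

(c) Let $\alpha\in(0,2)$, or let $\alpha>2$ be noninteger. If $kc_k\to0$, then \eqref{series} converges uniformly on every bounded subset of $\mathbb{R}$.
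\end{theorem}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 1]{O}, together with the extension of its parts (a) and (b) to RBVS. It also contains the sufficiency part of \cite[Theorem 1.2]{G}.
\end{remark}

In \cite{O}, part (b) rests on three separate estimates of Weyl sums, proved with the help of the divisor bound, and on a division of the lengths of the sums into several ranges. Part (c) takes two further long arguments, one for $\alpha<1$ and one for $\alpha>1$. The shorter proof of (c) in \cite{G} quotes van der Corput's first derivative estimate, his approximation of a sum by an integral, and the higher derivative estimates of Weyl and Heath-Brown. When $kc_k$ decreases to zero, (b) also follows from the theorem of Arkhipov and Oskolkov \cite{AO} on the sums $\sum k^{-1}\sin P(k)$ with $P$ odd.

The proof below quotes none of these results and treats (b) and (c) in the same way. Fix $x$ and $R$, and suppose that the sines have a sum of modulus at least $N/R$ over some subinterval of $[N,2N)$. We show that either $N\leq R^{O(1)}$, or $\xi N^{\alpha}$ lies between $R^{-O(1)}$ and $R^{O(1)}$, for a number $\xi$ that does not depend on $N$. The lower bound holds because the sine is odd, and the upper bound comes from Lemma \ref{weyl}. Only $O(\log R)$ powers of two satisfy these conditions, and Abel summation finishes the proof.

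Several of the ingredients are known. Lemma \ref{weyl} is Weyl's estimate in the form given by Green and Tao \cite[Lemma 4.4]{GT}. We prove it in full by van der Corput differencing, using a doubling argument in place of their lemma on recurrent linear functions. Grouping dyadic scales by the quality of rational approximation appears in Krause's work \cite{Kr} on discrete singular integrals. Replacing a smooth phase by its Taylor polynomial on short intervals is Weyl's classical device, see \cite[Ch.~8]{IK}. The cancellation of an odd periodic sequence over a period is used in \cite{O}, and the short arguments for part (a) and for the necessity in Theorem \ref{thm2} are taken from there.

Following \cite{O}, call a sequence $\{x_l\}_{l\geq l_0}$ with $|x_l|=\pi\gamma^{-\alpha-1}l^{-\alpha}$ a \emph{discrete $(\alpha,\gamma)$-neighbourhood of zero}. Theorem \ref{thm} yields the criterion of \cite[Theorem 2]{O} in the same generality.

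\begin{theorem}\label{thm2}
Let $\{c_k\}\in GM$ and $E\subset\mathbb{R}$.

(a) Let $\alpha$ be even, and let $E$ contain a point congruent to $\frac{\pi}{2}$ or $\frac{2\pi}{3}$ modulo $2\pi$. Then uniform convergence of \eqref{series} on $E$ is equivalent to $\sum c_k<\infty$.

(b) Let $\alpha$ be odd, and let $E$ contain a discrete $(\alpha,\gamma)$-neighbourhood of zero with $\gamma\geq2$. Then uniform convergence of \eqref{series} on $E$ is equivalent to $kc_k\to0$.

(c) The equivalence in (b) also holds for $\alpha$ as in Theorem \ref{thm} (c), provided that $E$ is in addition bounded.
\end{theorem}

\section{Large Weyl sums and the number of bad dyadic blocks}

We write $e(t)=e^{2\pi it}$. An \emph{interval} is a finite set of consecutive integers, and $|I|$ is the number of its elements. For $K\geq1$ put
$$\Q_K:=\{a/q:\ a\in\mathbb{Z},\ q\in\mathbb{N},\ q\leq K\}.$$
Distinct points of $\Q_K$ are at least $K^{-2}$ apart, and its nonzero points have modulus at least $K^{-1}$.

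\begin{lemma}\label{weyl}
For each $n\in\mathbb{N}$ there is $C_n\geq1$ with the following property. Let $R\geq2$ and $H\geq1$ be integers, let $I$ be an interval with $|I|\leq H$, and let $P(t)=\theta t^n+\dots$ be a real polynomial of degree at most $n$. If
$$\Big|\sum_{k\in I}e(P(k))\Big|\geq\frac{H}{R},$$
then $\dist(\theta,\Q_K)\leq KH^{-n}$, where $K=R^{C_n}$.
\end{lemma}

\begin{proof}
For $n=1$ the sum is a geometric progression, of modulus at most $1/(2\dist(\theta,\mathbb{Z}))$, so we can take $C_1=1$.

Let $n\geq2$, assume the lemma for $n-1$, and put $T:=R^4$, $D:=nT^{1+C_{n-1}}$. We first show that for every natural $d\leq H/T$ there is $r_d\in\Q_D$ with
\begin{equation}\label{rd}
|d\theta-r_d|\leq DH^{1-n}.
\end{equation}
Let $z_k:=e(P(k))$ for $k\in I$ and $z_k:=0$ otherwise. The sequence $v_k:=\sum_{j=1}^{T}z_{k+jd}$ has at most $H+Td\leq2H$ nonzero terms, and $\sum v_k=T\sum z_k$. By the Cauchy--Schwarz inequality,
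$$\frac{T^2H^2}{R^2}\leq 2H\sum_k|v_k|^2\leq 2H\Big(TH+T^2\max_{1\leq h<T}\Big|\sum_k z_{k+hd}\overline{z_k}\Big|\Big).$$
Hence, for some $1\leq h<T$,
$$\Big|\sum_{k\in I\cap(I-hd)}e\big(P(k+hd)-P(k)\big)\Big|\geq\frac{H}{2R^2}-\frac{H}{T}\geq\frac{H}{T}.$$
The polynomial in the exponent is $nhd\theta\,k^{n-1}+\dots$. The induction hypothesis, with $T$ in place of $R$, gives a fraction $a/q$ with $q\leq T^{C_{n-1}}$ and $|nhd\theta-a/q|\leq T^{C_{n-1}}H^{1-n}$. So \eqref{rd} holds with $r_d:=a/(nhq)$.

Now choose $C_n$, independent of $R$, so that $K=R^{C_n}\geq(3D^3)^n$. If $H\leq3D^3$, then $KH^{-n}\geq1$ and there is nothing to prove. If $H>3D^3$, then $H/T\geq1$, and for $2d\leq H/T$ we get from \eqref{rd}
$$|r_{2d}-2r_d|\leq 3D/H<D^{-2}.$$
Both $r_{2d}$ and $2r_d$ belong to $\Q_D$, so they are equal. Thus $r_d=dr_1$ for the largest power of two $d\leq H/T$, and \eqref{rd} yields
$$|\theta-r_1|\leq d^{-1}DH^{1-n}\leq 2TDH^{-n}\leq KH^{-n}.\qedhere$$
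\end{proof}

From now on $N$ runs over $1,2,4,8,\dots$. Given a sequence $\{u_k\}$ with $|u_k|\leq1$, put
$$M(N):=\frac1N\max_{I\subset[N,2N)}\Big|\sum_{k\in I}u_k\Big|\leq1,$$
the maximum being taken over intervals. We say that $N$ is \emph{$R$-bad} if $M(N)\geq1/R$.

\begin{lemma}\label{count}
Let $\alpha,B>0$. Suppose that for each integer $R\geq2$ there is $\xi\geq0$ such that every $R$-bad $N$ satisfies
\begin{equation}\label{window}
N\leq R^{B}\qquad\text{or}\qquad R^{-B}\leq\xi N^{\alpha}\leq R^{B}.
\end{equation}
Then for every nonnegative sequence $\{c_k\}$ satisfying \eqref{gm} and all $l\leq L$,
$$\Big|\sum_{k=l}^{L}c_ku_k\Big|\leq C(\alpha,A,B)\sup_{k\geq l}kc_k.$$
\end{lemma}

\begin{proof}
For $R=2^j$, $j\geq1$, at most $B'j$ powers of two satisfy \eqref{window}, where $B':=B+2B/\alpha+2$. Each nonzero $M(N)$ lies in $[2^{-j},2^{1-j}]$ for some $j\geq1$, and then $N$ is $2^j$-bad. Therefore
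$$\sum_N M(N)\leq\sum_{j\geq1}B'j\,2^{1-j}=4B'.$$
Let $s$ and $t$ be the first and the last integers of a nonempty set $[l,L]\cap[N,2N)$. Abel summation, \eqref{gm} and \eqref{gm2} give
$$\Big|\sum_{k=s}^{t}c_ku_k\Big|\leq\Big(c_t+\sum_{k=s}^{t-1}|c_k-c_{k+1}|\Big)NM(N)\leq(1+2A)\,sc_s\,M(N).$$
It remains to sum over $N$.
\end{proof}

By Lemma \ref{count} and the Cauchy criterion, parts (b) and (c) of Theorem \ref{thm} will follow once \eqref{window} is checked for the corresponding sines, with $B$ independent of $x$ and $R$. The number $\xi$ may depend on both. Since $R\geq2$, constant factors can be absorbed into $R^B$.

\section{The case of an integer power}

\begin{proof}[Proof of Theorem \ref{thm} (a)]
For even $\alpha$, the residue of $k^{\alpha}$ modulo $4$ is $0$ if $2\mid k$ and $1$ otherwise. Its residue modulo $3$ is $0$ if $3\mid k$ and $1$ otherwise. So at the points $\frac{\pi}{2}$ and $\frac{2\pi}{3}$ the series becomes, respectively,
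$$\sum_{2\nmid k}c_k\qquad\text{and}\qquad\frac{\sqrt3}{2}\sum_{3\nmid k}c_k.$$
If an index $k$ is missing from one of these sums, then $k-1$ is present, and $c_k\leq(1+A)c_{k-1}$ by \eqref{gm2}. Hence convergence of either sum implies $\sum c_k<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} (b)]
After rescaling $x$ we may assume that $f(t)=bt^n+\dots$ has integer coefficients, where $n=\alpha$ and $b\neq0$. Write $x=2\pi y$ and $u_k=\sin f(k)x=\operatorname{Im}e(f(k)y)$. Given $R$, put $K:=R^{C_n}$. Let $a/q$, with $1\leq q\leq|b|K$, be a point of $\Q_{|b|K}$ nearest to $y$, and set
$$\xi:=|y-a/q|.$$

Let $N$ be $R$-bad, so that $|\sum_{k\in I}u_k|\geq N/R$ for some interval $I\subset[N,2N)$. Lemma \ref{weyl} with $P=yf$ and $H=N$ gives $\dist(by,\Q_K)\leq KN^{-n}$. Dividing by $b$, we obtain
\begin{equation}\label{upper}
\xi N^n\leq K.
\end{equation}

The sequence $w_k:=\sin(2\pi f(k)a/q)$, $k\in\mathbb{Z}$, is odd and $q$-periodic. Its sum over a period therefore vanishes, and $|\sum_{k\in I}w_k|\leq q$. For $k\in I$ we also have $|u_k-w_k|\leq2\pi|f(k)|\xi\leq C_f\,\xi N^n$, where $C_f$ depends only on $f$. Consequently,
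$$\frac1R\leq\frac{|b|K}{N}+C_f\,\xi N^n.$$
Thus either $N\leq2|b|KR$ or $\xi N^n\geq(2C_fR)^{-1}$. Together with \eqref{upper}, this is \eqref{window} with $B$ depending only on $f$.
\end{proof}

\section{The case of a noninteger power}

\begin{proof}[Proof of Theorem \ref{thm} (c)]
The value $\alpha=1$ is covered by (b). Let $\alpha>0$ be noninteger and put $n:=\lceil\alpha\rceil>\alpha$. As the sine is odd, it suffices to consider $0<x\leq X$ for a fixed $X$. We check \eqref{window} for $u_k=\sin k^{\alpha}x$ with $\xi=x$. The constants implied by $\ll$ and $\asymp$ depend only on $\alpha$.

Let $N$ be $R$-bad, choose an interval $I\subset[N,2N)$ with $|\sum_{k\in I}u_k|\geq N/R$, and put $\lambda:=xN^{\alpha}$. Since $|u_k|\leq2^{\alpha}\lambda$ on $I$, we have $\lambda\geq2^{-\alpha}R^{-1}$. It remains to bound either $N$ or $\lambda$ by $R^B$, so we may assume that $\lambda>1$.

Put $\varphi(t):=xt^{\alpha}/(2\pi)$ and
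$$H:=\big\lceil N(4R\lambda)^{-1/(n+1)}\big\rceil\leq N.$$
Cut $I$ into at most $2N/H$ intervals with at most $H$ elements each. One of them, say $J$, satisfies $|\sum_{k\in J}e(\varphi(k))|\geq H/(2R)$. Let $P$ be the Taylor polynomial of $\varphi$ of degree $n$ at the first point $s$ of $J$. Since $\big|\binom{\alpha}{n+1}\big|\leq1$, for $k\in J$ we have
$$|e(\varphi(k))-e(P(k))|\leq2\pi|\varphi(k)-P(k)|\leq xN^{\alpha-n-1}(H-1)^{n+1}\leq\frac1{4R}.$$
Hence $|\sum_{k\in J}e(P(k))|\geq H/(4R)$. The leading coefficient of $P$ is
$$\theta=\binom{\alpha}{n}\frac{xs^{\alpha-n}}{2\pi}\asymp xN^{\alpha-n}=\lambda N^{-n},$$
and Lemma \ref{weyl} gives $\dist(\theta,\Q_K)\leq KH^{-n}$ with $K:=(4R)^{C_n}$.

If $\theta>1/(2K)$, then $N^{n-\alpha}\ll XK$. Otherwise $0$ is a point of $\Q_K$ nearest to $\theta$, so $\theta\leq KH^{-n}$ and
$$\lambda\ll K(N/H)^n\leq K(4R\lambda)^{n/(n+1)},\qquad\text{that is,}\qquad\lambda\ll K^{n+1}R^n.$$
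In both cases \eqref{window} holds with $B$ depending only on $\alpha$ and $X$.
\end{proof}

\section{Proof of Theorem 2}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (a) follows from Theorem \ref{thm} (a), periodicity and the Weierstrass test. In (b) and (c), sufficiency of $kc_k\to0$ is contained in Theorem \ref{thm}.

For necessity, let $\{x_l\}\subset E$ be a discrete $(\alpha,\gamma)$-neighbourhood of zero with $\gamma\geq2$. Take a large $m$ and put $l:=\lceil m/2\rceil$. For $l\leq k\leq m$ we have $\pi\gamma^{-\alpha-1}\leq k^{\alpha}|x_l|\leq\pi/2$, whence $\sin(k^{\alpha}|x_l|)\geq2\gamma^{-\alpha-1}$. Also $c_k\geq c_m/(1+A)$ by \eqref{gm2}. There are at least $m/2$ such $k$, so
$$\Big|\sum_{k=l}^{m}c_k\sin k^{\alpha}x_l\Big|\geq\frac{mc_m}{(1+A)\gamma^{\alpha+1}}.$$
If \eqref{series} converges uniformly on $E$, the left-hand side tends to zero as $m\to\infty$. Hence $mc_m\to0$.
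\end{proof}

\end{document}
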